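# Functional Renormalization Group flows by Gaussian convolutions: fourth-order error bounds at k = 0 in a multi-dimensional field space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an integrator for the Functional Renormalization Group (FRG) flow of the effective potential of $N$ scalar fields, in the local potential approximation (LPA) with the Litim regulator. In $0<d\le4$ dimensions, at most $2M$ Gaussian convolutions yield the potential at $k=0$ with an error of at most $C\Lambda^dM^{-4}$, everywhere in field space. The constant depends only on $N$ and $d$. The bound therefore covers nonanalytic initial potentials, broken phases and phase transitions alike. Two simpler recursions enclose the exact potential, in $d=3$ within $3N\Lambda^3/(8\pi^2M^2)$. For $N\ge2$, a fully discrete version computes the free energy at a cost that is optimal up to logarithms. We also give a first-order extension to Yukawa systems.

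## I. Introduction

The phase structure of strongly coupled systems has to be computed nonperturbatively. In the FRG this is done with the Wetterich equation [1], and the phases are read off from the effective potential. When several condensates compete, the flow of this potential is a nonlinear partial differential equation in a multi-dimensional field space. In a broken phase, its solution approaches the pole of the propagator as $k\to0$.

### A. Motivation and contextualization

Building on fluid-dynamical formulations [2], Zorbach, Koenigstein and Braun [3] solved such flows in two field directions with the Kurganov–Tadmor scheme. They measured convergence exponents near 2 for smooth zero-dimensional tests, and between about 0.9 and 1.7 in three dimensions. Their three-dimensional flows stop at $k/\Lambda\approx0.03$, because instabilities arise near the pole. They also found stable potentials for which the flow is ill posed, and left this problem open.

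Other methods include implicit time stepping [4], schemes for Hamilton–Jacobi equations [5], and neural networks [6]. A recent comparison of grid methods is Ref. [7]. The general theory of monotone schemes gives low convergence orders and assumes bounded diffusion coefficients [8], which fails at the pole. We know of no published a priori error bound for these flows at $k=0$.

Several known ideas enter our construction. Morris [9] mapped the Litim flow to the Wilson–Polchinski flow by a Legendre transformation, and Tokar [10] used the related Burgers equation at first-order transitions. Gaussian recursions define the hierarchical models whose continuous limit is the LPA [11]. They also solve the Parisi equation of spin glasses, for which a control representation and first-order stability are known [12]. Our step weights are those of commutator-free Magnus integrators [13], whose error analysis requires smooth solutions.

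### B. Research objective

We aim at error bounds that require no smoothness and survive the limit $k\to0$. The main result, Theorem 1, is a fourth-order bound that is independent of the initial potential. Theorem 2 gives a two-sided enclosure, and Theorem 3 treats the discretization of field space. All flow equations solved in Ref. [3] are covered, the zero-dimensional ones by a single exact step.

Our orders refer to the number of RG steps and to the potential. Those of Ref. [3] refer to the cell size and to derivatives of the potential. We report no simulations.

Section II reformulates the flow, Sec. III presents the schemes, and Sec. IV proves the error bounds. Fermions are added in Sec. V. The appendices concern the fully discrete algorithm.

## II. The flow equation and its dual form

### A. Flow equation of a model with N fields

Set $r=k^2$ and $R=\Lambda^2$. With the Litim regulator [14], the LPA flow is

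$$
\partial_rU=\frac{\nu(r)}2\,\mathrm{tr}\,(r+D^2U)^{-1},\qquad \nu(r)=A_d\,r^{d/2},\tag{1}
$$

where $D^2U$ is the Hessian in $\varphi\in\mathbb R^N$ and $A_d=(4\pi)^{-d/2}/\Gamma(1+d/2)$. We write $\nu_\Lambda=\nu(R)$. For $d=0$ this is the exact zero-dimensional flow with regulator $r$. The $O(\bar N)\times O(\bar M)$ equations are its restrictions to invariant potentials.

As in Ref. [3], the ultraviolet (UV) potential is only assumed to be continuous, with

$$
U_\Lambda(\varphi)\ge\tfrac\mu2|\varphi|^2-c_0\quad\text{for some }\mu>0\text{ and }c_0.\tag{2}
$$

### B. A Hamilton–Jacobi reformulation

Let $f^*(J)=\sup_\varphi[J\cdot\varphi-f(\varphi)]$ and $W_\Lambda=U_\Lambda+R|\varphi|^2/2$. If $r+D^2U>0$, then $w=(U+r|\varphi|^2/2)^*$ has gradient $\varphi$, and its Hessian is the propagator $G=(r+D^2U)^{-1}$. Equation (1) becomes [9]

$$
\partial_rw+\tfrac\nu2\Delta w+\tfrac12|\nabla w|^2=0,\qquad w(R,\cdot)=g:=W_\Lambda^*.\tag{3}
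$$

We shall replace $\nu$ by other bounded, piecewise smooth viscosities $\eta\ge0$. Define

$$
w^\eta(r,J)=\sup_\alpha\mathbb E\Big[g\Big(J+\int_r^R\!\alpha\,dr'+\int_r^R\!\sqrt\eta\,dB\Big)-\frac12\int_r^R\!|\alpha|^2dr'\Big],\tag{4}
$$

where $B$ is a Brownian motion and $\alpha$ is adapted and square integrable. This function is convex in $J$, and

$$
g\le w^\eta\le C+\frac{|J|^2}{2(r+\mu)}.\tag{5}
$$

The lower bound follows from $\alpha=0$ and Jensen's inequality. The upper bound follows from (2) by maximizing for each Brownian path. We write $U^\eta=w^\eta(0,\cdot)^*$.

Call the data *regular* if $\eta\ge\delta>0$ and $g$ is convex and smooth, with bounded derivatives of all positive orders. Then (3), with viscosity $\eta$, has a classical solution with bounded spatial derivatives of all positive orders [15]. By the verification theorem [16] it equals (4), and the optimal process is

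$$
dX=\nabla w(r,X)\,dr+\sqrt\eta\,dB.\tag{6}
$$

With the generator $\mathcal L=\partial_r+\frac\eta2\Delta+\nabla w\cdot\nabla$, differentiation of (3) gives

$$
\mathcal LG=-G^2.\tag{7}
$$

Bounds that are uniform over regular data extend to all data. Indeed, restricting the fields to $|\varphi|\le L$ gives convex $L$-Lipschitz functions $g_L\uparrow g$, and (4) converges monotonically. Each $g_L$ is a uniform limit of its mollifications. Finally, adding $\delta$ to $\eta$ changes (4) by at most $L\sqrt{N\delta R}$.

### C. Initial conditions and well-posedness

**Proposition 1.** *Equation (1) has exactly one smooth solution on $0<r<R$ with these properties:*

- *$r+D^2U>0$;*
- *$U$ is bounded below for $r$ bounded away from zero;*
- *$U+r|\varphi|^2/2$ tends to the convex envelope $W_\Lambda^{**}$ as $r\uparrow R$.*

*As $r\downarrow0$, it tends to $U_{\rm IR}:=U^\nu$. A pole-free solution with initial value $U_\Lambda$ exists if and only if $W_\Lambda$ is convex.*

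*Proof.* The regular approximations of $w=w^\nu$ are convex and locally uniformly bounded, so their gradients are locally bounded. By interior estimates, $w$ is a smooth solution of (3).

Suppose $e\cdot Ge$ vanishes at one point for some $e\ne0$. The strong maximum principle for (7) makes it vanish for all $J$ at this $r$. This is impossible because $w\ge g$ grows faster than linearly. Hence $\nabla w$ is a diffeomorphism, and $U=w^*-r|\varphi|^2/2$ solves (1). It is bounded below by (5). By (4), $w$ is continuous at $r=0$ and $r=R$, and the superlinear growth passes these limits on to $w^*$.

Conversely, the transform of any solution in the stated class is a smooth convex solution of (3) of at most quadratic growth. Its gradient grows at most linearly, so the verification theorem identifies it with (4). The last claim follows because limits of convex functions are convex. ∎

Reference [3] suggests that an asymptotic $\mathbb Z_2\times\mathbb Z_2$ symmetry ensures well-posedness. It does not. The Hessian of $\varphi_1^4+\varphi_2^4+\lambda\varphi_1^2\varphi_2^2$ at $(x,x)$ has the eigenvalue $(12-2\lambda)x^2$. For $\lambda>6$, no cutoff makes $W_\Lambda$ convex. The same is true of the cusps in test cases IV and VI of Ref. [3]. Proposition 1 assigns a unique flow to all these potentials.

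## III. Numeric approach

### A. Exact steps

On an interval of length $h$ with constant viscosity $\eta>0$, the Cole–Hopf transformation solves (3) by

$$
T_{\eta,h}f(J)=\eta\ln\int\frac{d^Ny}{(2\pi\eta h)^{N/2}}\exp\Big[\frac{f(y)}\eta-\frac{|y-J|^2}{2\eta h}\Big].\tag{8}
$$

For $\eta=0$ the step is

$$
T_{0,h}f(J)=\sup_y\Big[f(y)-\frac{|y-J|^2}{2h}\Big].
$$

For convex $f$ this equals $(f^*-h|\varphi|^2/2)^*$, so it removes the regulator and takes a convex envelope.

All these maps preserve order and convexity, and commute with adding constants. They are therefore nonexpansive in the supremum norm for every $h$. No propagator is ever inverted.

For $d=0$ the entire flow is one step. Substituting $y=Rx$ gives

$$
e^{w(0,J)}=\Big(\frac R{2\pi}\Big)^{N/2}e^{-|J|^2/2R}\int d^Nx\;e^{J\cdot x-V_R(x)},
$$

where $V_R(x)=\inf_\varphi[U_\Lambda(\varphi)+R|x-\varphi|^2/2]$. For a fixed action, $V_R\uparrow U_\Lambda$ as $R\to\infty$. By dominated convergence, the flow of Proposition 1 reproduces the normalized path integral in this limit. This includes the ill-posed example of Ref. [3].

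### B. The fourth-order scheme

Let $M\ge4$ and $M'=\lfloor M-M^{3/5}\rfloor$. We use the mesh

$$
r_j=R\,\chi(j/M)^{2/d}\quad(0\le j\le M'),\qquad r_{M'+1}=R,\qquad \chi(x)=\frac{x^5}{x^5+(1-x)^5},\tag{9}
$$

and set $h_j=r_{j+1}-r_j$. On $[0,r_1]$ take $\eta=0$. On the lower and upper halves of every other cell, take respectively

$$
\eta_j^-=\int_0^1(3-4x)\,\nu(r_j+h_jx)\,dx,\qquad \eta_j^+=\int_0^1(4x-1)\,\nu(r_j+h_jx)\,dx.\tag{10}
$$

We show in Sec. IV D that these values are positive. The algorithm applies the steps (8) to $g$, from $r=R$ downwards.

**Theorem 1.** *Let $0<d\le4$ and $N\ge1$. There is a constant $C(N,d)$ such that, for every continuous $U_\Lambda$ satisfying (2),*

$$
\sup_{\varphi\in\mathbb R^N}|U^\eta(\varphi)-U_{\rm IR}(\varphi)|\le C(N,d)\,\frac{\Lambda^d}{M^4}.
$$

### C. A two-sided enclosure

Now take $r_j=R(j/M)^{6/d}$ with $M\ge2$, which for $d=3$ is a uniform mesh in $k$. Define two viscosities that vanish on $[0,r_1]$. On every other cell:

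- $\eta^{\rm lo}$ is the cell average of $\nu$;
- $\eta^{\rm up}$ equals first $\nu(r_j)$ and then $\nu(r_{j+1})$, with the jump placed so that it has the same average.

**Theorem 2.** *For $d>0$ and every continuous $U_\Lambda$ satisfying (2),*

$$
U^{\eta^{\rm lo}}-\frac{N\nu(r_1)}d\;\le\;U_{\rm IR}\;\le\;U^{\eta^{\rm up}}\qquad\text{on }\mathbb R^N.
$$

*The two bounds differ by at most $C_dN\Lambda^dM^{-2}$. For $d=3$ one may take $C_3=3/(8\pi^2)$.*

We prove both theorems for $w(0,\cdot)$, where they also hold for every convex Lipschitz $g$. This suffices because the Legendre transformation reverses order and preserves supremum distances.

### D. Discretization of field space

After the first step, each integral (8) can be replaced by a sum over a lattice of spacing $a\le\sqrt{\eta h}$. Appendix A shows that the relative error is at most $C\exp[-c(\sqrt{\eta h}/a)^{2/3}]$, again independently of the potential.

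This bound holds for rotated lattices, and hence for their average over $O(\bar N)\times O(\bar M)$. For invariant potentials, that average is a sum over a grid in the two invariants.

The free energy density at source $J$ is $-w^\nu(0,J)$. Appendix B determines the cost of computing it.

**Theorem 3.** *Let $N\ge2$ and $0<d\le4$. Confine the fields to $|\varphi|\le L$, so that $g$ is convex and $L$-Lipschitz. Then $w^\nu(0,J)$ can be computed to accuracy $\varepsilon$ with $O(\varepsilon^{-N/2}\ln^C(1/\varepsilon))$ evaluations of $g$ and operations. Every deterministic algorithm that reaches this accuracy for all such $g$ needs at least $c\,\varepsilon^{-N/2}$ evaluations.*

Here real arithmetic, $\exp$, $\ln$ and $\mathrm{erf}$ have unit cost. The constants may depend on $N$, $d$, $\Lambda$ and $L$.

## IV. Error analysis

In this section the data are regular. In particular, a constant $\delta>0$ is added to all viscosities, which leaves their differences unchanged. No constant depends on $g$ or $\delta$.

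### A. An exact error formula

Start the process (6) at $X_0=J$, and define

$$
\gamma(r)=\mathbb E\,\mathrm{tr}\,G(r,X_r),\qquad q(r)=\mathbb E\,\mathrm{tr}\,G(r,X_r)^2.
$$

By (7) and the Cauchy–Schwarz inequality, $\gamma'=-q\le-\gamma^2/N$. Since $\gamma\ge0$, it follows that

$$
\gamma(r)\le\frac Nr,\qquad\int_r^Rq\,dr'\le\frac Nr.\tag{11}
$$

This is the covariance decay familiar from stochastic localization [17]. The propagator can be huge at individual points, but its average along (6) cannot.

**Lemma 1.** *Let $\eta_\theta=(1-\theta)\eta_0+\theta\eta_1$, with associated functions $\gamma_\theta$ and $q_\theta$. Then*

$$
w^{\eta_1}(0,J)-w^{\eta_0}(0,J)=\frac12\int_0^1\!d\theta\int_0^R(\eta_1-\eta_0)\,\gamma_\theta\,dr.\tag{12}
$$

*If $s(r)=\int_0^r(\eta_1-\eta_0)\,dr'$ vanishes at $R$, this equals*

$$
\frac12\int_0^1\!d\theta\int_0^Rs\,q_\theta\,dr.\tag{13}
$$

*Proof.* The difference $z=w^{\eta_{\theta+t}}-w^{\eta_\theta}$ vanishes at $R$ and obeys

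$$
\mathcal L_\theta z=-\tfrac t2(\eta_1-\eta_0)\,\Delta w^{\eta_{\theta+t}}-\tfrac12|\nabla z|^2.
$$

The maximum principle gives $\|z\|_\infty=O(t)$. Interpolation with the bounded third derivatives gives $\|\nabla z\|_\infty^2=o(t)$ and $\|\Delta z\|_\infty=o(1)$. Itô's formula then identifies the $\theta$-derivative, which proves (12). Integration by parts gives (13). ∎

If a viscosity equals $\nu$ on $[0,r_1]$, switching it off there lowers $w(0,J)$ by at most

$$
\frac N2\int_0^{r_1}\frac\nu r\,dr=\frac{N\nu(r_1)}d.\tag{14}
$$

In terms of the potential $U_k$ at scale $k$, this says $0\le U_k^{**}-U_{\rm IR}\le NA_dk^d/d$. Free fields attain this constant as their mass tends to zero.

### B. Proof of Theorem 2

Let $\hat\nu$ be $\nu$ switched off on $[0,r_1]$. Since $\nu$ increases, the primitives of $\eta^{\rm lo}-\hat\nu$ and of $\hat\nu-\eta^{\rm up}$ are nonnegative and vanish at all nodes. As $q_\theta\ge0$, formula (13) gives

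$$
w^{\eta^{\rm up}}\le w^{\hat\nu}\le w^{\eta^{\rm lo}}\qquad\text{at }r=0.
$$

Together with (14), this is the enclosure.

On cell $j$, the primitive of $\eta^{\rm lo}-\eta^{\rm up}$ is a tent of height at most $h_j[\nu(r_{j+1})-\nu(r_j)]/4$. Let $e_j$ be a nondecreasing majorant of these numbers. Summation by parts and (11) bound the width of the enclosure by

$$
\frac{N\nu_\Lambda}{dM^3}+\frac N2\Big[\sum_{j=1}^{M-1}e_j\Big(\frac1{r_j}-\frac1{r_{j+1}}\Big)+\frac{e_{M-1}}R\Big].
$$

With $p=6/d$ we may take $e_j=CR\nu_\Lambda j^{p+1}M^{-p-3}$. Each term of the sum is then $O(\nu_\Lambda M^{-3})$, and the last term is $O(\nu_\Lambda M^{-2})$.

For $d=3$, take $e_j=R\nu_\Lambda(2j+1)(3j^2+3j+1)/(4M^5)$. With $n=j(j+1)$, the $j$-th term is

$$
\frac{\nu_\Lambda}{4M^3}\Big(12+\frac7n+\frac1{n^2}\Big).
$$

We have $\sum1/n\le1$ and $\sum1/n^2\le1/2$, and the last term is at most $3\nu_\Lambda/(2M^2)$. The width is therefore at most

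$$
N\nu_\Lambda\Big[\frac9{4M^2}-\frac9{16M^3}+\frac1{3M^3}\Big]\le\frac{9N\nu_\Lambda}{4M^2}.
$$

Finally, $\nu_\Lambda=\Lambda^3/(6\pi^2)$. ∎

### C. Universal bounds on higher vertices

Fourth order requires control of two derivatives of $q$. Pointwise bounds cannot provide this, because $w$ develops kinks at phase transitions. The next lemma shows that the process (6) rarely comes close to them.

**Lemma 2.** *Suppose that $\bar\eta\le\eta\le K\bar\eta$ on $[r-\ell,r+\ell]\subset[0,R]$, for a constant $\bar\eta>0$. Then, for $n\ge2$ and $p\ge1$,*

$$
\big(\mathbb E\,|D^nw(r,X_r)|^p\big)^{1/p}\le C(n,p,N,K)\;\bar\eta\,(\bar\eta\ell)^{-n/2}.
$$

*Proof.* Measure the flow parameter in units of $\ell$, the source in units of $\sqrt{\bar\eta\ell}$, and $w$ in units of $\bar\eta$. The equation keeps its form. We may thus work on $t\in[-1,1]$ with $1\le\eta\le K$, and estimate at $t=0$.

*Step 1: an exponential bound.* Put $P_t=\nabla w(t,X_t)$ and $\bar P=\int_{-1}^0P_t\,dt$. For a fixed vector $z$, let $z_t=z\min(1+t,1)$ and

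$$
Z_t=w(t,X_t+z_t)-w(t,X_t)-\int_{-1}^t\dot z\cdot P\,dt',\qquad Y_t=\nabla w(t,X_t+z_t)-P_t.
$$

Itô's formula and (3) give

$$
dZ=\big(Y\cdot\dot z-\tfrac12|Y|^2\big)\,dt+\sqrt\eta\;Y\cdot dB.
$$

Since $Y\cdot\dot z-|Y|^2/4\le|\dot z|^2$, the process $\exp[(Z_t-\int_{-1}^t|\dot z|^2dt')/2K]$ is a supermartingale starting at 1. Hence

$$
\mathbb P\big(\sup_tZ_t>|z|^2+y\big)\le e^{-y/2K}.
$$

Let $Z^*$ be the maximum of 1 and these suprema, taken over the corners $z$ of $[-2,2]^N$. All moments of $Z^*$ are bounded in terms of $N$ and $K$.

*Step 2: a gradient bound near the path.* For $t\in[0,1]$, the function

$$
f_t(z)=w(t,X_t+z)-w(t,X_t)-z\cdot\bar P
$$

is convex, vanishes at 0, and is at most $Z^*$ at the corners. Thus $|f_t|\le Z^*$ on the cube, and

$$
|\nabla w(t,X_t+z)-\bar P|\le2Z^*\qquad(|z|\le1).\tag{15}
$$

Let $\Theta$ be the Hölder constant of exponent $1/4$ of $\int_0^t\sqrt\eta\,dB$ on $[0,1]$. Its moments are bounded as well. By (6) and (15),

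$$
|X_t-X_0-t\bar P|\le2Z^*t+\Theta\,t^{1/4}.
$$

With $\rho=[8(Z^*+\Theta)]^{-2}$, the right-hand side is at most $1/4$ for $t\le\rho^2$.

*Step 3: local regularity.* The function

$$
v(t,z)=w(\rho^2t,\;X_0+\rho^2t\bar P+\rho z)-\rho\,z\cdot\bar P-\tfrac12\rho^2t\,|\bar P|^2
$$

again solves (3), with a viscosity in $[1,K]$. By Step 2, $|\nabla v|\le1$ for $0\le t\le1$ and $|z|\le1$.

After a change of time, each component of $\nabla v$ solves a heat equation with bounded drift. Interior $L^p$ estimates [15] and repeated differentiation in $z$ give $|D^nv(0,0)|\le C$. Therefore $|D^nw(0,X_0)|\le C\rho^{-n}$, and $\rho^{-1}$ has bounded moments of all orders. ∎

### D. Proof of Theorem 1

*Positivity.* Integration by parts gives

$$
\eta_j^--\nu(r_j)=h_j\int_0^1\frac{\nu'(r_j+h_jx)}x\;x(1-x)(1-2x)\,dx.
$$

For $d\le4$ the fraction is nonincreasing in $x$. The polynomial has integral zero and changes sign once, from positive to negative. The expression is therefore nonnegative. Since $\nu$ increases and $(\eta_j^-+\eta_j^+)/2$ is its cell average,

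$$
\nu(r_j)\le\eta_j^-\le\eta_j^+\le2\nu(r_{j+1})-\nu(r_j).\tag{16}
$$

*The mesh.* Let $\ell=\min(r,R-r)$ and $m_j=\min(j,M-j)$. We write $\asymp$ for equality up to bounded factors. For $x=j/M\le1/2$ we have $r\asymp Rx^{10/d}$ and $\nu\asymp\nu_\Lambda x^5$. For $x\ge1/2$ we have $R-r\asymp R(1-x)^5$.

On each cell with $1\le j<M'$, the quantities $r$, $\ell$ and $\nu$ thus vary by bounded factors, and

$$
h_j\asymp\frac\ell{m_j},\qquad\frac{\nu\ell}r\asymp\nu_\Lambda\Big(\frac{m_j}M\Big)^5.\tag{17}
$$

The last cell has length $h_{M'}\asymp RM^{-2}$.

By (14), we may replace $\eta$ by $\nu$ on $[0,r_1]$ at a cost of $O(\nu_\Lambda M^{-5})$. Then $\eta\asymp\nu$ everywhere, by (16). We apply (13) with $\eta_0=\nu+\delta$ and $\eta_1=\eta+\delta$. Lemma 2 holds on $[r-\ell/2,r+\ell/2]$, with $\bar\eta\asymp\nu(r)+\delta$ and with $K$ depending only on $d$.

*Regularity of $q$.* Equation (7) and its derivative give

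$$
\begin{aligned}
q_\theta'&=-2\,\mathbb E\,\mathrm{tr}\,G^3+\eta_\theta\,\mathbb E|D^3w|^2,\\
|\mathcal L\,\mathrm{tr}\,G^3|&\le C\big(|G|^4+\eta_\theta|G|\,|D^3w|^2\big),\\
\big|\mathcal L\,|D^3w|^2\big|&\le C\big(|G|\,|D^3w|^2+\eta_\theta|D^4w|^2\big).
\end{aligned}
$$

The oscillation of $\eta_\theta$ on cell $j$ is at most $C\bar\eta h_j/\ell$. When Lemma 2 and Hölder's inequality are applied, all powers of $\bar\eta$ cancel. For $1\le j<M'$ we obtain

$$
|q_\theta'|\le C\ell^{-3},\qquad\operatorname*{osc}_{\text{cell }j}\,q_\theta'\le Ch_j\ell^{-4}.\tag{18}
$$

*Cancellation on one cell.* Let $\bar r$ be the midpoint of the cell. The weights (10) make $\eta-\nu$ orthogonal to $1$ and to $r-\bar r$ there. Hence $s$ vanishes at the nodes, $\int s\,dr=0$, and $|s|\le Ch_j^2\nu/r$. Moreover,

$$
\int(r-\bar r)\,s\,dr=\frac12\int\Big[(r-\bar r)^2-\frac{h_j^2}{12}\Big]\nu\,dr=O\Big(\frac{h_j^5\,\nu}{r^2}\Big),
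$$

because the bracket is orthogonal to affine functions.

Expand $q_\theta$ to first order about $\bar r$, using a one-sided derivative. By (17) and (18),

$$
\Big|\int_{r_j}^{r_{j+1}}s\,q_\theta\,dr\Big|\le C\,\frac{h_j^5\,\nu}{r\,\ell^4}\le C\,\frac{\nu_\Lambda}{M^5}.
$$

There are fewer than $M$ such cells. On the last cell, $|s|\le C\nu_\Lambda RM^{-4}$, while $\int q_\theta\,dr\le CN/R$ by (11). Summing these contributions proves the theorem. ∎

## V. Generalization to fermion-boson systems

A fermion loop adds a source $S(r,\varphi)$ to the right-hand side of (1). The dual equation becomes

$$
\partial_rw+\tfrac\nu2\Delta w+H(r,\nabla w)=0,\qquad H(r,p)=\tfrac12|p|^2+S(r,p),\tag{19}
$$

where $H$ need not be convex. Let $g$ be convex and $L$-Lipschitz. Let $S$ be smooth for $r>0$, with its $C^2$ norm on $|p|\le L$ integrable in $r$. This holds for the Yukawa loop $S\propto-\nu/(r+y^2|p|^2)$ when $d>2$.

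On any mesh, use the step

$$
f\mapsto e^{s_j\Delta/2}\,(f^*-H_j)^*,\qquad s_j=\int_{r_j}^{r_{j+1}}\nu\,dr,\qquad H_j=\int_{r_j}^{r_{j+1}}H\,dr.
$$

**Proposition 2.** *Let $\kappa(r)=\sup_{|p|\le L}\|D_p^2H\|$. At $r=0$, the result differs from the solution of (19) by at most*

$$
\frac{L^2}2\max_j\int_{r_j}^{r_{j+1}}\kappa\,dr.
$$

*For $M$ cells with equal integrals of $\kappa$, the error is $O(1/M)$.*

*Proof.* Stop the flow at a small $r>0$, which tends to zero at the end. Insert above each cell a unit interval with zero viscosity, and call the extended parameter $\tau$.

Let $H^{(0)}$ equal $H$ on the cells and zero on the insertions. Let $H^{(1)}$ equal zero on the cells and $H_j$ on the insertions. The first gives the exact flow. The second gives the scheme, by Hopf's formula [18]: for convex Lipschitz data $f$, a unit interval with Hamiltonian $H_j$ and no viscosity produces $(f^*-H_j)^*$.

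Mollify $g$, add $\delta$ to the viscosity, and interpolate linearly between the two Hamiltonians. Along the diffusion generated by the linearized equation, $P=\nabla w$ is a martingale with $|P|\le L$. The function $\Sigma(\tau,p)=\int^\tau(H^{(1)}-H^{(0)})\,d\tau'$ vanishes at both ends of the flow. As in Lemma 1, and by Itô's formula,

$$
\partial_\theta w=\mathbb E\int\partial_\tau\Sigma(\tau,P)\,d\tau=-\tfrac12\,\mathbb E\int\mathrm{tr}\big(D_p^2\Sigma\;d\langle P\rangle\big).
$$

Now $\mathbb E\,\mathrm{tr}\langle P\rangle\le L^2$, and $\|D_p^2\Sigma\|$ is at most the largest cell integral of $\kappa$. Stability of viscosity solutions allows us to remove the regularization. ∎

Estimates in terms of time-integrated Hamiltonians are also used for pathwise Hamilton–Jacobi equations [19].

## VI. Summary, conclusions, and outlook

### A. Summary

We integrated the multi-field LPA flow by exact steps of constant viscosity. The resulting scheme converges at fourth order at $k=0$, uniformly in field space and in the UV potential. We also obtained explicit enclosures, a fully discrete algorithm of optimal cost up to logarithms, and a criterion for well-posedness.

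### B. Conclusions

Convexity restoration and nonanalytic potentials do not limit the order of the RG integration. The error depends on the vertices only through averages along the process (6), and these obey universal bounds. The number of steps can thus be fixed before the phase of the system is known.

### C. Outlook

Our method uses the form (1), whereas finite-volume methods also apply to other regulators, finite temperature and higher truncations. With fermions we have proved only first order. We have not computed the constant in Theorem 1 or bounded the error of curvature masses, and Theorem 3 concerns one source value at a time. Practical run times remain to be measured.

## Appendix A: Lattice sums

The fast convergence of the trapezoidal rule for analytic integrands is classical [20]. Here we need a version without a uniform strip of analyticity.

**Lemma 3.** *Let $F(y)=\int e^{y\cdot\xi}\,m(d\xi)$ be finite for all $y$, with $m$ a positive measure. Let $1/K\le\beta\le K$, and suppose that $p=F^\beta e^{-|y|^2/2\sigma^2}$ decays like a Gaussian. For any cubic lattice of spacing $a\le\sigma$,*

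$$
\Big|\frac{a^N\sum p}{\int p}-1\Big|\le Ce^{-c(\sigma/a)^{2/3}},
$$

*where $C$ and $c$ depend only on $N$ and $K$.*

*Proof.* The restriction of $p$ to a line has the same form, so we can replace one integral at a time. It suffices to take $N=1$ and $\sigma=1$.

For fixed $y$, let $\zeta=\xi-y/\beta$, and let $\langle\cdot\rangle$ be the average with weight $e^{y\xi}m(d\xi)$. Then

$$
p(y+z)=p(y)\,\langle e^{z\zeta}\rangle^\beta\,e^{-z^2/2}.
$$

Fix $n\ge2$, put $t=\sqrt n$, and define $u(y)\ge0$ by

$$
e^{u(y)}=1+\frac{p(y+t)+p(y-t)}{p(y)}.
$$

Then $\int p\,e^u=3\int p$ and $\ln\langle e^{t|\zeta|}\rangle\le K(u+n)$.

For complex $z$ with $|z|\le t/[3K(u+n)]$, Jensen's inequality gives

$$
|\langle e^{z\zeta}\rangle-1|\le e^{1/3}-1<\tfrac12.
$$

On this disc $p(y+z)$ is analytic and bounded by $Cp(y)$. Cauchy's estimate and $(u+n)^n\le n^ne^u$ yield

$$
\int|p^{(n)}|\le C\,(3Kn^{3/2})^n\int p.
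$$

By Poisson summation, the relative error is at most $C(3Kn^{3/2}a/2\pi)^n$. Choose $n$ to be a small multiple of $a^{-2/3}$, but at least 2. ∎

Suppose the input of a step $(\eta,h)$ is the output $f$ of a step $(\eta',h')$. Then $e^{f/\eta'+|y|^2/2\eta'h'}$ is a Laplace transform of a positive measure. Lemma 3 therefore applies to (8), with $\beta=\eta'/\eta$ and $\sigma^{-2}=(1/h+1/h')/\eta$. On the mesh (9) we have $\beta\asymp1$ and $\sigma^2\asymp\eta h$. Convexity of the data is not needed here.

## Appendix B: Computational cost

We prove Theorem 3. Put $M=\lceil\varepsilon^{-1/4}\rceil$ and $b=\ln(1/\varepsilon)$, and let $\tilde O$ hide powers of $b$. Write $\sigma=\sqrt{\eta h}$ for the width of a step.

### 1. The discrete algorithm

We modify the scheme of Theorem 1 in four ways. Discrete steps preserve order and commute with constants. It therefore suffices to add the errors that they commit on the exact iterates.

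*(i) Sampling the UV data.* Let $\eta$ be the viscosity of the first step. Replace $e^{g/\eta}$ by its multilinear interpolant on a lattice of spacing $a\asymp\sqrt\varepsilon$, and call the new data $\check g$.

The interpolant is an average of the convex function $e^{g/\eta}$ over independent centered displacements of size at most $a$. By Jensen's inequality it lies between $e^{g/\eta}$ and its Gaussian average with variance $\pi a^2/2$ per direction. Hence

$$
g\le\check g\le T_{\eta,\tau}\,g,\qquad\eta\tau=\pi a^2/2.
$$

The right-hand side extends the flow to $R+\tau$. By (11) and (12), switching off the viscosity on the extension costs at most $N\eta\tau/2R$. Also $T_{0,\tau}g\le g+\tau L^2/2$. The total change is $O(\varepsilon)$. The first step is now a lattice sum, with weights given by error functions.

*(ii) A compact domain.* The function $\check g$ is $L'$-Lipschitz with $L'=2\sqrt NL$. So are all iterates, and the controls in (4) may be restricted to $|\alpha|\le L'$.

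Take a cube around $J$ of side $\asymp b$, bounded by lattice planes, and continue $\check g$ periodically by reflection. The end point in (4) leaves this cube with probability $O(e^{-cb^2})$, so the change is $O(\varepsilon)$.

*(iii) Lattice sums.* In the remaining Gaussian steps, use spacings $\asymp\sigma/b^2$ that divide the period. By Lemma 3, each error is $O(e^{-cb^{4/3}})$.

The input of the final maximization has Hessian at least $-C/r_1$, and the maximizer lies within $L'r_1$ of $J$. A lattice of spacing $\asymp\sqrt{\nu(r_1)r_1}$ thus causes an error $O(\nu(r_1))=O(\varepsilon)$.

*(iv) Finite stencils.* Omit displacements $z$ with $|z|_\infty>Cb(L'h+\sigma)$. Jensen's inequality gives $T_{\eta,h}f\ge f-L'\sqrt N\sigma$. The omitted terms therefore have relative weights at most $C(a/\sigma)^Ne^{-|z|^2/4\sigma^2}$, where $a$ is the spacing of the step. Their sum is $O(e^{-cb^2})$.

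### 2. Operation count

Each convolution factorizes into $N$ one-dimensional passes.

- The first step reads $\tilde O(M^2)$ nodes per axis and writes $\tilde O(M)$, with stencils of length $\tilde O(M)$. It costs $\tilde O(M^{2N})$.
- In the other steps with $j\ge M/2$, we have $\sigma\ge cM^{-13/10}$, and the stencils have length $\tilde O(1)$. Together they cost $\tilde O(M^{1+13N/10})$.
- For $j<M/2$, only nodes within $\tilde O(r_j+j\sigma_j)$ of $J$ affect the result. Since $d\le4$, we have $r_j/\sigma_j\le CM^{5/4}j^{-3/4}$. There are thus $\tilde O(M^{5/4})$ nodes per axis, with stencils of length $\tilde O(1+M^{5/4}j^{-7/4})$. Together these steps cost $\tilde O(M^{5(N+1)/4})$.

For $N\ge2$ the sum is $\tilde O(M^{2N})=\tilde O(\varepsilon^{-N/2})$.

### 3. The lower bound

We use the standard bump construction [21]. Run an algorithm on $g_0=\frac L2\sqrt{1+|y|^2}$, and suppose it makes $n$ evaluations. Divide a unit cube around $J$ into at least $2n$ subcubes of side $a\asymp n^{-1/N}$.

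In each subcube without an evaluation point, add a smooth nonnegative bump of height $ca^2$. For small $c$, the resulting function $g_1$ is convex and $L$-Lipschitz. The algorithm returns the same output for $g_0$ and $g_1$.

However, $g_1-g_0\ge c'a^2$ on a subset of the cube whose volume is bounded below. For every control with $|\alpha|\le L$, Girsanov's theorem on $[R/2,R]$ shows that the end point in (4) lies in this subset with probability bounded below. The two exact values therefore differ by at least $c''n^{-2/N}$. Accuracy $\varepsilon$ requires $n\ge c\,\varepsilon^{-N/2}$. ∎

## References

1. C. Wetterich, Phys. Lett. B **301**, 90 (1993).
2. E. Grossi and N. Wink, arXiv:1903.09503; A. Koenigstein et al., arXiv:2108.02504.
3. N. Zorbach, A. Koenigstein, and J. Braun, arXiv:2412.16053.
4. A. Bonanno and G. Lacagnina, arXiv:hep-th/0403176; J.-M. Caillol, arXiv:1109.4024; F. Ihssen, F. R. Sattler, and N. Wink, arXiv:2302.04736.
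5. A. Koenigstein, M. J. Steil, and S. Floerchinger, arXiv:2512.05973.
6. Y.-y. Tan, W.-j. Fu, L. He, and L. Wang, arXiv:2603.21151; N. Yokozaki, arXiv:2609.08470; J. Gurzó and G. Fejős, arXiv:2610.13754.
7. Zs. Szép and Gy. Wolf, arXiv:2610.06162.
8. N. V. Krylov, arXiv:math/0411248; G. Barles and E. R. Jakobsen, arXiv:math/0601636.
9. T. R. Morris, arXiv:hep-th/0503161.
10. V. I. Tokar, arXiv:2103.12647.
11. G. Felder, Commun. Math. Phys. **111**, 101 (1987); D. F. Litim, arXiv:0704.1514.
12. F. Guerra, Commun. Math. Phys. **233**, 1 (2003); A. Auffinger and W.-K. Chen, Commun. Math. Phys. **335**, 1429 (2015); A. El Alaoui and A. Montanari, arXiv:2009.11481.
13. S. Blanes and P. C. Moan, Appl. Numer. Math. **56**, 1519 (2006); M. Thalhammer, SIAM J. Numer. Anal. **44**, 851 (2006).
14. D. F. Litim, Phys. Rev. D **64**, 105007 (2001).
15. O. A. Ladyženskaja, V. A. Solonnikov, and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type* (AMS, 1968).
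16. W. H. Fleming and H. M. Soner, *Controlled Markov Processes and Viscosity Solutions*, 2nd ed. (Springer, 2006).
17. R. Eldan, Probab. Theory Relat. Fields **176**, 737 (2020).
18. M. Bardi and L. C. Evans, Nonlinear Anal. **8**, 1373 (1984).
19. P.-L. Lions and P. E. Souganidis, C. R. Acad. Sci. Paris Sér. I **326**, 1085 (1998).
20. L. N. Trefethen and J. A. C. Weideman, SIAM Rev. **56**, 385 (2014).
21. E. Novak, *Deterministic and Stochastic Error Bounds in Numerical Analysis* (Springer, 1988).
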